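\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Uniqueness threshold for the stochastic bidomain model]
{A sharp uniqueness threshold for the stochastic cardiac bidomain model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic bidomain system models the electrical activity of cardiac tissue under random perturbations. We study it in three dimensions, with multiplicative noise and generalized FitzHugh--Nagumo kinetics, and determine how far from monotone the cubic part $I_1$ of the ionic current may be. Martingale solutions exist for all $L^2$ initial data, with no moment condition. Suppose that $I_1'(v)\ge -C(1+|v|^\gamma)$. For piecewise continuous conductivities in a $C^1$ domain, with a Dirichlet or Neumann condition on each boundary component, we obtain a unique pathwise solution for every $\gamma<2$. For $\gamma=2$ we construct a smooth current for which uniqueness fails. Measurable conductivities and general mixed boundary conditions are covered for $\gamma\le 8/5$. The main tool is a local bound of Keller--Osserman type, proved without a maximum principle.
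\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
In the bidomain model \cite{Tung}, each point of the heart carries an intracellular potential $u_i$ and an extracellular potential $u_e$. Their difference $v$ drives an ionic current $I(v,w)$ through the cell membrane, and the gating variable $w$ evolves at a rate $H(v,w)$. Eliminating $u_e$ leaves a parabolic equation for $v$ whose diffusion operator is nonlocal and in general has no maximum principle. Ion channels open and close at random, which is commonly modelled by noise in the equations for $v$ and $w$ \cite{GS}.

The usual phenomenological membrane models have the form
\[
I(v,w)=I_1(v)+(c_3+c_4v)w,\qquad H(v,w)=h(v)+c_Hw,
\]
where $I_1$ has cubic growth. In three dimensions a cubic term is supercritical for $L^2$ initial data, so uniqueness depends on the structure of $I_1$ and not only on its growth.

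\subsection{Earlier well-posedness results}
For the deterministic theory we refer to \cite{BCP,CS,GK,HP}. Kunisch and Wagner \cite{KW} proved uniqueness of weak solutions for the FitzHugh--Nagumo, Rogers--McCulloch and linearized Aliev--Panfilov models, with $w_0\in L^4$.

Bendahmane and Karlsen \cite{BK} introduced the model with multiplicative noise. Their main results \cite[Theorems 4.4 and 4.6]{BK} give a martingale solution and a unique pathwise solution when the $L^2$ norms of the initial data have a moment of order $q_0>9/2$. Their uniqueness proof uses the inequality
\begin{equation}\label{eq:mono}
\begin{split}
&(H(v_1,w_1)-H(v_2,w_2))(w_1-w_2)-(I(v_1,w_1)-I(v_2,w_2))(v_1-v_2)\\
&\qquad\le C\bigl(|v_1-v_2|^2+|w_1-w_2|^2\bigr).
\end{split}
\end{equation}
This does not follow from the growth conditions listed in the arXiv version of \cite{BK}, and the result is quoted in \cite{KMS} as one on monotone kinetics. Taking $w_1=w_2$ in \eqref{eq:mono} shows that it forces $c_4=0$ and $I_1'\ge -C$.

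For additive noise, Hieber, Misiats and Stanzhytskyi \cite{HMS} obtained unique weak solutions that include the Rogers--McCulloch and Aliev--Panfilov models. Strong solutions in the PDE sense are studied in \cite{HHS,KMS}. In each of the three named models $I_1$ is a polynomial, so $I_1'$ is again bounded below.

\subsection{Main results}
We remove the moment condition altogether, allow $c_4\ne0$ and quadratic $h$, and replace \eqref{eq:mono} by
\[
I_1'(v)\ge -C(1+|v|^\gamma),\qquad |h'(v)|\le C(1+|v|^{3/2}).
\]
The global energy estimate gives uniqueness for $\gamma\le8/5$, by a local monotonicity argument in the spirit of \cite{LR}. Our main contribution is to find the exact threshold. Under a mild regularity condition on the tissue, the problem is well posed for every $\gamma<2$ (Theorem \ref{thm:path}), and it can be ill posed for $\gamma=2$ (Theorem \ref{thm:non}). The counterexample satisfies every hypothesis stated in the arXiv version of \cite[Theorem 4.6]{BK}, so the uniqueness assertion there needs an additional assumption.

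To go beyond $8/5$ we show that the mean of $v(t)^2$ over a ball of radius $r\le\sqrt t$ is $O(r^{-2-\eps})$ (Theorem \ref{thm:local}). For scalar stochastic reaction-diffusion equations, bounds of this Keller--Osserman type come from the maximum principle \cite{MW}. We use local energy estimates instead. As in \cite{Br}, the quartic dissipation absorbs the cut-off errors. The nonlocal potential $u_e$ is handled by an iteration over scales, much like the pressure in \cite{CKN}.

Non-uniqueness for heat equations with a supercritical source is known \cite{GHLL,HW}. Our example has an absorption term instead. It consists of infinitely many nested metastable plateaus, each of which passes one of two states on to the next.

Sections \ref{sec:model} and \ref{sec:frame} describe the model and the probabilistic tools, and Section \ref{sec:results} states the theorems. Martingale solutions are constructed in Sections \ref{sec:approx} and \ref{sec:conv}. The local bound is proved in Section \ref{sec:local}. It yields uniqueness in Section \ref{sec:uniq} and pathwise solutions in Section \ref{sec:path}. Section \ref{sec:non} contains the counterexample.

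\section{Stochastic bidomain model}\label{sec:model}

Let $\Om\subset\R^3$ be a bounded Lipschitz domain, $T>0$ and $\Om_T=(0,T)\times\Om$. Let $\Sigma_D\subset\partial\Om$ be empty or of positive surface measure. We consider
\begin{equation}\label{eq:S}
\left\{\begin{aligned}
&dv-\nabla\cdot(M_i\nabla u_i)\,dt+I(v,w)\,dt=\eta(v)\,dW^v,\\
&dv+\nabla\cdot(M_e\nabla u_e)\,dt+I(v,w)\,dt=\eta(v)\,dW^v,\\
&dw=H(v,w)\,dt+\sigma(v)\,dW^w,\qquad v=u_i-u_e,
\end{aligned}\right.
\end{equation}
with initial data $X_0=(v_0,w_0)$. For $j=i,e$ we impose $u_j=0$ on $\Sigma_D$ and zero flux $M_j\nabla u_j\cdot\nu=0$ on the rest of the boundary. If $\Sigma_D=\emptyset$, we normalize $\int_\Om u_e\,dx=0$. The conductivities are measurable and satisfy
\begin{equation}\label{eq:M}
|M_j(x)|\le M,\qquad M_j(x)\xi\cdot\xi\ge m|\xi|^2,\qquad m>0.
\end{equation}

The following class of membrane models contains that of \cite{BK}.
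\begin{itemize}
\item[\textbf{(GFHN)}] $I(v,w)=I_1(v)+(c_3+c_4v)w$ and $H(v,w)=h(v)+c_Hw$, where $c_3,c_4,c_H\in\R$, $I_1,h\in C^1(\R)$, and for some $\underline c>0$,
\[
|I_1(v)|\le C(1+|v|^3),\quad vI_1(v)\ge\underline c\,v^4-C,\quad |h(v)|\le C(1+v^2).
\]
\end{itemize}
By Young's inequality there is $c_0>0$ such that
\begin{equation}\label{eq:struct}
\begin{gathered}
vI\ge2c_0v^4-C(1+w^2),\qquad wH\le c_0v^4+C(1+w^2),\\
|I|^{4/3}+|H|^2\le C(1+v^4+w^2).
\end{gathered}
\end{equation}
Where it is stated, we also assume the following regularity of the tissue. It allows the conductivities to jump, for instance across the border of a scar.
\begin{itemize}
\item[\textbf{(R)}] $\partial\Om$ is of class $C^1$, and $\Sigma_D$ is a possibly empty union of components of $\partial\Om$. There is a possibly empty compact $C^1$ surface $\Sigma_0\subset\Om$, without boundary, such that $M_i$ and $M_e$ are uniformly continuous on each component of $\Om\setminus\Sigma_0$.
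\end{itemize}

We write $\norm\cdot_p$ for the $L^p(\Om)$ norm, $\norm\cdot=\norm\cdot_2$, and $\Om_r(x)=\Om\cap B_r(x)$. Let $V\subset L^6(\Om)$ be the closure in $H^1(\Om)$ of the smooth functions vanishing on $\Sigma_D$. For $v\in V$, the Lax--Milgram lemma gives a unique $u_e=u_e[v]\in V$, normalized as above, such that with $u_i=v+u_e$,
\begin{equation}\label{eq:A}
\langle Av,\varphi\rangle:=\int_\Om M_i\nabla u_i\cdot\nabla\varphi\,dx=-\int_\Om M_e\nabla u_e\cdot\nabla\varphi\,dx,\qquad\varphi\in V.
\end{equation}
This defines the bidomain operator $A:V\to V^*$, which is linear and bounded (cf.\ \cite{BCP}). Set $\cD[v]=|\nabla u_i|^2+|\nabla u_e|^2$. Testing with $u_i$ and $u_e$ gives
\begin{equation}\label{eq:coerc}
\langle Av,v\rangle\ge m\int_\Om\cD[v]\,dx\ge\frac m2\norm{\nabla v}^2.
\end{equation}

\section{Stochastic framework}\label{sec:frame}

A stochastic basis consists of a filtered probability space $(D,\cF,\{\cF_t\},P)$ satisfying the usual conditions and a pair $W=(W^v,W^w)$ of independent cylindrical $\{\cF_t\}$-Wiener processes. They are given by Brownian motions $W_k^v,W_k^w$, $k\ge1$, and $W$ has continuous paths in an auxiliary Hilbert space $\mathbb U_0$ \cite{DZ}. For $\beta=\eta,\sigma$, the noise term is $\sum_k\beta_k(v)\,dW_k$. As in \cite{BK}, the functions $\beta_k:\R\to\R$ satisfy
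\begin{equation}\label{eq:noise}
\sum_k|\beta_k(v)|^2\le C(1+v^2),\qquad\sum_k|\beta_k(v_1)-\beta_k(v_2)|^2\le C|v_1-v_2|^2.
\end{equation}
We write $\mathcal L_2=L_2(\ell^2,L^2(\Om))$ for the space of Hilbert--Schmidt operators. We shall use three known results.

\begin{lem}[It\^o formula \cite{GSi}]\label{lem:ito}
Let $y,g_1,g_2,G$ be progressively measurable. Suppose that a.s.\ $y\in L^2(0,T;V)\cap L^4(\Om_T)$, $g_1\in L^2(0,T;V^*)$, $g_2\in L^{4/3}(\Om_T)$ and $G\in L^2(0,T;\mathcal L_2)$. If $dy=(g_1+g_2)\,dt+G\,dW$ in $V^*$ with $y(0)\in L^2(\Om)$, then $y$ has an a.s.\ continuous $L^2(\Om)$-valued version, and
\[
d\norm y^2=\bigl(2\langle g_1+g_2,y\rangle+\norm G_{\mathcal L_2}^2\bigr)dt+2(y,G\,dW).
\]
\end{lem}

\begin{lem}[{\cite[Lemma 2.1]{DGT}}]\label{lem:dgt}
Let $W^k,W$ be cylindrical Wiener processes on one probability space, each with its own filtration, and let $G^k,G$ be predictable for the respective filtrations. Suppose that $W^k\to W$ in $C([0,T];\mathbb U_0)$ and $G^k\to G$ in $L^2(0,T;\mathcal L_2)$, in probability. Then $\int_0^\cdot G^k\,dW^k\to\int_0^\cdot G\,dW$ in $L^2(\Om_T)$, in probability.
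\end{lem}

\begin{lem}[{\cite[Lemma 1.1]{GyK}}]\label{lem:gk}
Random variables $X^n$ with values in a Polish space converge in probability if, for all sequences $n_k,m_k\to\infty$, a subsequence of the laws of $(X^{n_k},X^{m_k})$ converges weakly to a measure carried by the diagonal.
\end{lem}

\section{Notion of solution and main results}\label{sec:results}

Conditions \eqref{eq:M}, (GFHN) and \eqref{eq:noise} are in force throughout.

\begin{defi}\label{def:sol}
Fix a stochastic basis and an $\cF_0$-measurable $X_0$ with values in $L^2(\Om)^2$. A \emph{weak (pathwise) solution} is a collection $(u_i,u_e,v,w)$ such that $v,w$ are adapted and, almost surely:
\begin{enumerate}
\item $u_i,u_e\in L^2(0,T;V)$ and $v=u_i-u_e\in L^4(\Om_T)$;
\item $v,w\in L^\infty(0,T;L^2(\Om))\cap C([0,T];V^*)$ and $(v,w)(0)=X_0$;
\item the three equations \eqref{eq:S} hold in $V^*$ after integration over $(0,t)$, for all $t\in[0,T]$.
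\end{enumerate}
A \emph{weak martingale solution} with a given initial law is a weak solution on some stochastic basis for which $X_0$ has that law.
\end{defi}

This is the notion used in \cite{BK}. Subtracting the first two equations gives $u_e=u_e[v]$. A solution is therefore determined by $X=(v,w)$, and \eqref{eq:S} is equivalent to
\begin{equation}\label{eq:red}
dv+\bigl(Av+I(v,w)\bigr)dt=\eta(v)\,dW^v,\qquad dw=H(v,w)\,dt+\sigma(v)\,dW^w.
\end{equation}
By \eqref{eq:struct} and Lemma \ref{lem:ito}, $v$ and $w$ are a.s.\ continuous in $L^2(\Om)$. We define the energy
\[
\cE=\cE[X]=\sup_{t\le T}\bigl(\norm{v(t)}^2+\norm{w(t)}^2\bigr)+\int_{\Om_T}\bigl(\cD[v]+v^4\bigr)\,dx\,dt.
\]

\begin{thm}[existence of martingale solutions]\label{thm:mart}
Every probability measure on $L^2(\Om)^2$ is the initial law of a weak martingale solution.
\end{thm}

\begin{thm}[existence and uniqueness of pathwise solutions]\label{thm:path}
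Suppose that
\begin{equation}\label{eq:U}
I_1'(v)\ge-C(1+|v|^\gamma),\qquad|h'(v)|\le C(1+|v|^{3/2}),\qquad v\in\R,
\end{equation}
and that one of the following holds:
\begin{enumerate}
\item[(a)] $0\le\gamma\le8/5$;
\item[(b)] $0\le\gamma<2$, and {\rm(R)} is satisfied.
\end{enumerate}
Then on every stochastic basis, and for every $\cF_0$-measurable $X_0$ with values in $L^2(\Om)^2$, there is a unique weak solution. If a sequence of initial data converges in probability, then the corresponding $v,w$ converge in $C([0,T];L^2(\Om))$ and $u_i,u_e$ converge in $L^2(0,T;V)$, in probability.
\end{thm}

No upper bound on $I_1'$ is required. The FitzHugh--Nagumo, Rogers--McCulloch and linearized Aliev--Panfilov models satisfy \eqref{eq:U} with $\gamma=0$. Part (b) rests on the next result, which does not assume \eqref{eq:U}.

\begin{thm}[local bound]\label{thm:local}
Assume {\rm(R)} and let $\eps>0$. There is a constant $C$ with the following property. For every weak solution there is a random variable $\Xi\ge0$ with $P(\Xi>y)\le Ce^{-y}$ such that, almost surely,
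\begin{equation}\label{eq:local}
\frac1{r^3}\int_{\Om_r(x)}v(t)^2\le C(1+\cE+\Xi)\,r^{-2-\eps}\qquad\text{for all }x\in\overline\Om,\ 0<r^2\le t\le T.
\end{equation}
\end{thm}

The range of $\gamma$ in Theorem \ref{thm:path}(b) is optimal.

\begin{thm}[non-uniqueness at the endpoint]\label{thm:non}
Let $\Om\ni0$ be a bounded smooth domain. Take $\Sigma_D=\partial\Om$, $M_i=M_e=2\,\mathrm{Id}$, $\eta=\sigma=0$, $h=0$, $w_0=0$, and any $c_3,c_4,c_H$. There exist $I_1\in C^\infty(\R)$ and a deterministic $v_0\in L^2(\Om)$ with
\[
cv^4\le vI_1(v)\le Cv^4\quad(c>0),\qquad|I_1'(v)|\le Cv^2,\qquad|v_0(x)|\le C/|x|,
\]
for which \eqref{eq:S} has two deterministic weak solutions that differ at arbitrarily small times.
\end{thm}

\begin{rem}
We do not know whether uniqueness holds for $8/5<\gamma<2$ without (R), except in the monodomain case (Remark \ref{rem:mono}). We do not claim that the exponent $3/2$ in \eqref{eq:U} is optimal.
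\end{rem}

\section{Construction of approximate solutions}\label{sec:approx}

Let $\{e_l\}$ be an orthonormal basis of $L^2(\Om)$ consisting of eigenfunctions of the Laplacian with form domain $V$. Each $e_l$ is bounded, by Moser iteration. The orthogonal projection $\Pi_n$ onto the span of $e_1,\dots,e_n$ is a contraction in $L^2(\Om)$, $V$ and $V^*$. Given a stochastic basis and $X_0$, let $X^n=(v^n,w^n)$ solve
\begin{equation}\label{eq:gal}
\begin{aligned}
dv^n&=-\Pi_n\bigl(Av^n+I(v^n,w^n)\bigr)dt+\Pi_n\eta(v^n)\,dW^v,\\
dw^n&=\Pi_nH(v^n,w^n)\,dt+\Pi_n\sigma(v^n)\,dW^w,\qquad X^n(0)=\Pi_nX_0.
\end{aligned}
\end{equation}
Since $I_1,h\in C^1$ and the $e_l$ are bounded, this finite-dimensional system has locally Lipschitz coefficients. It has a unique strong solution up to a possible explosion time.

\begin{lem}\label{lem:energy}
The solutions of \eqref{eq:gal} do not explode. If $X$ is one of them, or any weak solution of \eqref{eq:S}, then
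\[
P(\cE[X]>K)\le P(\norm{X_0}^2>R)+C(1+R)/K,\qquad K,R>0,
\]
with $C$ independent of $n$ and $X_0$.
\end{lem}

\begin{proof}
Let $Y=1+\norm v^2+\norm w^2$. It\^o's formula, \eqref{eq:struct}, \eqref{eq:coerc} and \eqref{eq:noise} give
\[
Y(t)+2\int_0^t\!\!\int_\Om\bigl(m\cD[v]+c_0v^4\bigr)\le Y(0)+C\int_0^tY\,ds+N(t),
\]
where $N$ is a continuous local martingale with $d\langle N\rangle\le CY^2dt$. Multiply by the indicator of $\{\norm{X_0}^2\le R\}\in\cF_0$, and stop when $Y$ reaches a large level. The Burkholder--Davis--Gundy inequality bounds $\E\sup|N|$ by $\frac12\E\sup Y+C\,\E\int Y\,ds$. Gr\"onwall's lemma and removal of the stopping give
\[
\E\bigl[\one_{\{\norm{X_0}^2\le R\}}\,\cE[X]\bigr]\le C(1+R).
\]
Both assertions follow.
\end{proof}

\section{Convergence of approximate solutions}\label{sec:conv}

We follow the stochastic compactness method, as in \cite{BK}, but use only bounds in probability.

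\subsection{Tightness}
Consider the Polish space
\[
\cX=\bigl(C([0,T];V^*)\cap L^2(\Om_T)\bigr)\times C([0,T];V^*).
\]

\begin{lem}\label{lem:tight}
The laws of $X^n$ are tight on $\cX$.
\end{lem}

\begin{proof}
By \eqref{eq:struct} and the inclusion $L^{4/3}(\Om)\subset V^*$, the drifts in \eqref{eq:gal} have norm at most $C(1+\cE[X^n])$ in $L^{4/3}(0,T;V^*)$. Stop the stochastic integrals when $\norm{v^n}$ exceeds a fixed level. By the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, the stopped integrals have moments in $C^{1/4}([0,T];L^2(\Om))$ that are bounded uniformly in $n$.

By Lemma \ref{lem:energy}, $v^n$ and $w^n$ are therefore bounded in probability in $L^\infty(0,T;L^2(\Om))\cap C^{1/4}([0,T];V^*)$, and $v^n$ is also bounded in probability in $L^2(0,T;V)$. Sets bounded in these norms are relatively compact in $\cX$, by the Arzel\`a--Ascoli theorem and the inequality $\norm v^2\le\norm v_V\norm v_{V^*}$.
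\end{proof}

\subsection{Passing to the limit}

\begin{lem}\label{lem:limit}
Let $n_k\to\infty$. Suppose that $(\tilde X^k,\tilde X_0^k,\tilde W^k)$ has the law of $(X^{n_k},X_0,W)$ and converges a.s.\ to $(\tilde X,\tilde X_0,\tilde W)$ in $\cX\times L^2(\Om)^2\times C([0,T];\mathbb U_0)$. If $\tilde W$ is a Wiener process for a filtration to which $\tilde X$ is adapted, then $\tilde X$ is a weak solution with initial data $\tilde X_0$.
\end{lem}

\begin{proof}
The strong solution of \eqref{eq:gal} is a measurable, non-anticipating function of the data and the noise. Hence $\tilde X^k=(v^k,w^k)$ solves \eqref{eq:gal} for $\tilde X_0^k$ and $\tilde W^k$. Write $\tilde X=(v,w)$. By \eqref{eq:noise} and dominated convergence, $\Pi_{n_k}\beta(v^k)\to\beta(v)$ in $L^2(0,T;\mathcal L_2)$ a.s., for $\beta=\eta,\sigma$. By Lemma \ref{lem:dgt}, we may pass to a subsequence along which the stochastic integrals converge a.s.\ in $L^2(\Om_T)$.

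Lemma \ref{lem:energy} and Fatou's lemma give $\liminf_k\cE[\tilde X^k]<\infty$ a.s. Fix such an outcome and a further subsequence, depending on it, with bounded energy. Then $\tilde X$ has the regularity required in Definition \ref{def:sol}. Moreover, $v^k\rightharpoonup v$ in $L^2(0,T;V)$, $v^k\to v$ in $L^q(\Om_T)$ for $q<4$, and $w^k\rightharpoonup w$ in $L^2(\Om_T)$. Consequently $I_1(v^k)\to I_1(v)$, $h(v^k)\to h(v)$ and $v^kw^k\rightharpoonup vw$ in $L^1(\Om_T)$.

We can now pass to the limit in \eqref{eq:gal} tested with a bounded function $e_l$. This gives \eqref{eq:red} tested with $e_l$, for a.e.\ $t$. Continuity in $t$, density of the span of the $e_l$ in $V$, and \eqref{eq:struct} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mart}}\label{sub:pairs}
Choose a stochastic basis on which $X_0$ has the given law. For later use we take two sequences $n_k,m_k\to\infty$. By Lemma \ref{lem:tight} and Skorokhod's theorem, a subsequence of $(X^{n_k},X^{m_k},X_0,W)$ has copies that converge a.s.\ to a limit $(\tilde X,\hat X,\tilde X_0,\tilde W)$.

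The increments of $W$ after time $t$ are independent of $X_0$ and of the paths of $X^{n_k},X^{m_k},W$ up to time $t$. This property passes to the limit. Thus $\tilde W$ is a Wiener process for the usual augmentation of the filtration generated by the four limits. By Lemma \ref{lem:limit}, both $\tilde X$ and $\hat X$ are weak solutions on this basis, with the same initial data $\tilde X_0$. \qed

\section{A local bound for the transmembrane potential}\label{sec:local}

In this section we assume (R).

\subsection{Oscillation of the extracellular potential}

\begin{lem}\label{lem:osc}
There is a constant $C_1$ such that, for each $\theta\in(0,1/24]$, one can find $r_\theta,C_\theta>0$ with the following property. For all $x\in\overline\Om$, $0<r\le r_\theta$ and $v\in V$ there is $c\in\R$, equal to $0$ if $\overline B_{2\theta r}(x)$ meets $\Sigma_D$, such that
\begin{equation}\label{eq:osc}
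\int_{\Om_{2\theta r}(x)}|u_e[v]-c|^2\le C_1\theta^5r^2\int_{\Om_r(x)}\cD[v]+C_\theta\int_{\Om_r(x)}v^2.
\end{equation}
\end{lem}

\begin{proof}
We use the following estimate for laminates \cite{CKV}. If $a=a(y_3)$ is bounded and uniformly elliptic, and $\nabla\cdot(a\nabla U)=0$ in $B_{1/2}$, then
\begin{equation}\label{eq:lam}
\norm{\nabla U}_{L^\infty(B_{1/4})}\le C\norm{\nabla U}_{L^2(B_{1/2})},
\end{equation}
where $C$ depends only on the ellipticity bounds.

The constant $C_1$ is fixed at the end of the proof. Suppose that the claim fails for some $\theta$. Then there are $x_n\to x_*$, $r_n\to0$ and $v_n\in V$ for which \eqref{eq:osc}, with $C_\theta=n$, fails for every permitted $c$.

Near $x_*$ we make a $C^1$ change of variables whose differential at $x_*$ is orthogonal. We choose it to flatten $\partial\Om$ or $\Sigma_0$ onto $\{y_3=0\}$ if $x_*$ lies on one of them. If $x_*\in\partial\Om$, we extend $u_e[v_n]$ and $v_n$ across this plane and reflect the coefficients. The extension is odd if $x_*\in\Sigma_D$ and even otherwise. In all cases the equation
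\[
\nabla\cdot\bigl((M_i+M_e)\nabla u_e+M_i\nabla v\bigr)=0,
\]
which restates \eqref{eq:A}, now holds in a full neighbourhood of the image of $x_*$. The new coefficients have a limit at that point from each side of the plane, and their ellipticity bounds depend only on $m,M$.

Put $\alpha_n^2=r_n^{-1}\int_{\Om_{r_n}(x_n)}\cD[v_n]$. For large $n$ we have $\alpha_n>0$, since otherwise a permitted $c$ makes the left side of \eqref{eq:osc} vanish. Dilate by $1/r_n$ about the image of $x_n$, and divide $u_e[v_n]$ and $v_n$ by $\alpha_n$. This gives functions $U_n,V_n$ on $B_{1/2}$ with
\[
\int_{B_{1/2}}|\nabla U_n|^2+|\nabla V_n|^2\le C
\]
for large $n$, where $C$ is absolute.

Passing to a subsequence, we may assume that $\overline B_{2\theta r_n}(x_n)$ meets $\Sigma_D$ either for all $n$ or for none. In the first case $U_n$ vanishes on a plane that meets $B_{3\theta}$, and we put $c_n=0$. In the second case we let $c_n$ be the mean of $U_n$ over $B_{3\theta}$. In both cases $U_n-c_n$ is bounded in $H^1(B_{1/2})$, by Poincar\'e's inequality. The failure of \eqref{eq:osc} gives
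\begin{equation}\label{eq:fail}
2\int_{B_{3\theta}}|U_n-c_n|^2\ge C_1\theta^5+\frac n4\int_{B_{1/2}}V_n^2.
\end{equation}
Hence $V_n\to0$ in $L^2$ and $\nabla V_n\rightharpoonup0$.

Along a subsequence, $U_n-c_n\to U$ weakly in $H^1$ and strongly in $L^2$. The rescaled coefficients converge boundedly and a.e.\ to functions of $y_3$ alone. The term containing $\nabla V_n$ thus disappears in the limit, and \eqref{eq:lam} applies to $U$. By the choice of $c_n$, the function $U$ has a zero in $\overline B_{3\theta}$. Therefore $\int_{B_{3\theta}}U^2\le C_2\theta^5$ with $C_2=C_2(m,M)$. This contradicts \eqref{eq:fail} if $C_1=3C_2$.
\end{proof}

From now on, constants $C$ in this section are independent of $\theta$, while $C_\theta$ may depend on it. Let $s=\theta r$, and let $\zeta$ be smooth with $\one_{B_s(x)}\le\zeta\le\one_{B_{2s}(x)}$ and $|\nabla\zeta|\le2/s$. With $c$ as in Lemma \ref{lem:osc}, both functions $\zeta^2(u_j-c)$ belong to $V$, and their difference is $\zeta^2v$. By \eqref{eq:A} and Young's inequality,
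\begin{align*}
\langle Av,\zeta^2v\rangle&=\sum_{j=i,e}\int_\Om M_j\nabla u_j\cdot\nabla\bigl(\zeta^2(u_j-c)\bigr)\\
&\ge\frac m2\int_\Om\zeta^2\cD[v]-\frac C{s^2}\sum_{j=i,e}\int_{\Om_{2s}(x)}|u_j-c|^2.
\end{align*}
We insert $u_i=u_e+v$ and \eqref{eq:osc}, and then use $C_\theta r^{-2}v^2\le\theta^3v^4+C_\theta'r^{-4}$. This gives
\begin{equation}\label{eq:garding}
\langle Av,\zeta^2v\rangle\ge\frac m2\int_\Om\zeta^2\cD[v]-C\theta^3\int_{\Om_r(x)}\bigl(\cD[v]+v^4\bigr)-\frac{C_\theta}r.
\end{equation}

\subsection{Proof of Theorem \ref{thm:local}}
Fix $\theta\in(0,1/24]$, to be chosen in Step 3. We may assume $r_\theta^2\le\min(1,T/2)$. Let $r_j=\theta^jr_\theta$, and let $\mathcal N_j$ be a maximal $r_j$-separated subset of $\overline\Om$. For $n\ge1$ and $0\le l\le2^n-2$, put
\[
\tau=2^{-n}T,\qquad J=[l\tau,(l+2)\tau],\qquad\chi(t)=\min\{1,(t-l\tau)/\tau\}^2\quad(t\in J).
\]

\emph{Step 1: local energy inequality.}
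Let $r=r_j$ and $s=r_{j+1}\ge\sqrt\tau$. Let $x\in\mathcal N_{j+1}$, and fix $\zeta$ as above. Lemma \ref{lem:ito}, applied to $\zeta v$, gives for $t\in J$
\begin{align*}
&\chi(t)\norm{\zeta v(t)}^2+2\int_{l\tau}^t\chi\Bigl(\langle Av,\zeta^2v\rangle+\int_\Om\zeta^2vI(v,w)\Bigr)\\
&\qquad=\int_{l\tau}^t\!\int_\Om\zeta^2\Bigl(\chi'v^2+\chi\sum_k\eta_k(v)^2\Bigr)+N(t),
\end{align*}
where $N(t)=2\sum_k\int_{l\tau}^t\chi\,(\zeta^2v,\eta_k(v))\,dW_k^v$. Since $\chi'\le2\tau^{-1}\chi^{1/2}$, we have
\[
\chi'v^2\le c_0\chi v^4+C\tau^{-2},\qquad\sum_k\eta_k(v)^2\le c_0v^4+C.
\]
Because $\tau\le s^2\le r^2$ and $\tau\le T$, we also have
\[
\tau/r\le r^3/\tau,\qquad\int_J\norm w^2\le2\tau\cE\le Cr^3\cE/\tau.
\]
Together with \eqref{eq:struct} and \eqref{eq:garding}, these estimates yield
\begin{equation}\label{eq:locen}
\begin{split}
&\chi(t)\norm{\zeta v(t)}^2+\int_{l\tau}^t\chi\int_\Om\zeta^2\bigl(m\cD[v]+2c_0v^4\bigr)\\
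&\qquad\le C\theta^3\int_J\chi\int_{\Om_r(x)}\bigl(\cD[v]+v^4\bigr)+C_\theta\frac{r^3}\tau(1+\cE)+N(t).
\end{split}
\end{equation}

\emph{Step 2: the martingales.}
By \eqref{eq:noise} and the Cauchy--Schwarz inequality,
\[
\langle N\rangle(t)\le C\int_{l\tau}^t\chi\Bigl(\int_\Om\zeta^2(1+v^2)\Bigr)^2\le C_Ns^3\int_{l\tau}^t\chi\int_\Om\zeta^2(1+v^4).
\]
For $\lambda,y>0$, the exponential martingale inequality states that $N(t)\le\frac\lambda2\langle N\rangle(t)+y/\lambda$ for all $t$, outside an event of probability at most $e^{-y}$. Take $\lambda=2c_0/(C_Ns^3)$ and replace $y$ by $y+2n$. Outside an event of probability at most $e^{-y-2n}$, we obtain
\begin{equation}\label{eq:mart}
N(t)\le c_0\int_{l\tau}^t\chi\int_\Om\zeta^2(1+v^4)+Cs^3(y+2n),\qquad t\in J.
\end{equation}
For fixed $n$, the number of triples $(l,j,x)$ is at most
\[
2^n\sum_{r_j\ge\sqrt\tau}Cr_j^{-3}\le C\,2^{5n/2},
\]
and $\sum_n2^{5n/2}e^{-2n}<\infty$. Let $\Xi$ be the least $y\ge0$ for which \eqref{eq:mart} holds for all $n,l,j,x$. Then $P(\Xi>y)\le Ce^{-y}$. Put $\Lambda=1+\cE+\Xi$, and note that $n\le C/\tau$.

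\emph{Step 3: iteration over scales.}
For fixed $n$ and $l$, define
\[
E_j=r_j^{-3}\sup_{x\in\overline\Om}\Bigl(\sup_{t\in J}\chi(t)\int_{\Om_{r_j}(x)}v(t)^2+\int_J\chi\int_{\Om_{r_j}(x)}\bigl(\cD[v]+v^4\bigr)\Bigr).
\]
Each set $\Om_s(x)$ is covered by at most $125$ balls of radius $s$ centred in $\mathcal N_{j+1}$. Insert \eqref{eq:mart} with $y=\Xi$ into \eqref{eq:locen}, and divide by $s^3=\theta^3r^3$. The factor $\theta^3$ cancels, leaving
\[
E_{j+1}\le C_*E_j+C_\theta\Lambda/\tau\qquad\text{whenever }r_{j+1}\ge\sqrt\tau,
\]
where $C_*\ge2$ does not depend on $\theta$. Choose $\theta$ so small that $C_*\le\theta^{-\eps}$. Since $E_0\le r_\theta^{-3}\cE$, induction gives
\[
E_j\le C_\theta C_*^j\Lambda/\tau\le C_\theta r_j^{-\eps}\Lambda/\tau\qquad\text{whenever }r_j\ge\sqrt\tau.
\]

Now let $0<r^2\le t\le T$. If $r>r_\theta$, then \eqref{eq:local} follows from $\norm{v(t)}^2\le\cE$. Otherwise choose $n$ with $\tau\le r^2<2\tau$, then $l$ with $(l+1)\tau\le t\le(l+2)\tau$, and $j$ with $r\le r_j<r/\theta$. Since $\chi(t)=1$,
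\[
\int_{\Om_r(x)}v(t)^2\le r_j^3E_j\le C_\theta\Lambda\,r^{1-\eps}.
\]
This is \eqref{eq:local}. \qed

\begin{rem}\label{rem:mono}
Condition (R) was used only in Lemma \ref{lem:osc}. If $M_i=\lambda M_e$ for a constant $\lambda>0$, then $u_e[v]=-\frac\lambda{1+\lambda}v$, up to an additive constant when $\Sigma_D=\emptyset$, and the lemma is trivial. Thus in the monodomain case Theorem \ref{thm:local} and Theorem \ref{thm:path}(b) hold without (R).
\end{rem}

\section{Uniqueness of weak (pathwise) solutions}\label{sec:uniq}

Assume the hypotheses of Theorem \ref{thm:path}. Increasing $\gamma$ if necessary, we may suppose that $\gamma=8/5$ in case (a) and $\gamma>0$ in case (b). In case (a) we set $\Xi=0$.

\begin{lem}\label{lem:form}
For every weak solution and every $\delta>0$ there is a progressively measurable $G\ge0$ such that, almost surely and for a.e.\ $t$,
\begin{equation}\label{eq:form}
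\int_\Om|v(t)|^\gamma\varphi^2\le\delta\norm\varphi_V^2+G(t)\norm\varphi^2,\qquad\varphi\in V.
\end{equation}
Moreover, $\int_0^TG\,dt\le C(1+\cE+\Xi)^p$, with constants $C,p$ that do not depend on the solution.
\end{lem}

\begin{proof}
In case (a), the H\"older and Gagliardo--Nirenberg inequalities give
\[
\int_\Om|v|^{8/5}\varphi^2\le\norm v_4^{8/5}\norm\varphi_{10/3}^2\le C\norm v_4^{8/5}\norm\varphi^{4/5}\norm\varphi_V^{6/5}.
\]
By Young's inequality, we can take $G=C\norm v_4^4$.

In case (b), choose $\eps>0$ with $\kappa:=\gamma(1+\eps/2)<2$, and set
\[
K(t)=1+\sup_{x\in\overline\Om,\ 0<r\le\sqrt t}r^{\kappa-3}\int_{\Om_r(x)}|v(t)|^\gamma.
\]
This process is progressively measurable. H\"older's inequality and Theorem \ref{thm:local} give $K(t)\le C(1+\cE+\Xi)$ for all $t\in(0,T]$.

We now prove a simple subcritical form of the Fefferman--Phong inequality \cite{Fe}. Extend $\varphi$ to $\R^3$ by an operator that is bounded in both $L^2$ and $H^1$. Fix $0<\varrho\le\sqrt t$, and let $\varphi_j$ be obtained by averaging $\varphi$ over the cubes of a dyadic grid of side $2^{-j-1}\varrho$. If $\psi$ is constant on the cubes of generation $j$, the definition of $K$ gives
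\[
\int_\Om|v(t)|^\gamma\psi^2\le CK(t)(2^{-j}\varrho)^{-\kappa}\norm\psi_{L^2(\R^3)}^2.
\]
Apply this to $\varphi_0$ and to each difference $\varphi_j-\varphi_{j-1}$. By Poincar\'e's inequality, the latter has $L^2$ norm at most $C2^{-j}\varrho\norm\varphi_V$. Since $\kappa<2$, the norms of these differences in $L^2(|v(t)|^\gamma dx)$ are dominated by a convergent geometric series. As $\varphi_j\to\varphi$ a.e., Fatou's lemma yields
\[
\int_\Om|v(t)|^\gamma\varphi^2\le C_3K(t)\bigl(\varrho^{2-\kappa}\norm\varphi_V^2+\varrho^{-\kappa}\norm\varphi^2\bigr).
\]
Take $\varrho=\min\{\sqrt t,(\delta/(C_3K(t)))^{1/(2-\kappa)}\}$. Then \eqref{eq:form} holds with
\[
G(t)=C\bigl(K(t)\,t^{-\kappa/2}+K(t)^{2/(2-\kappa)}\bigr).
\]
The required bound on $\int_0^TG\,dt$ follows because $\kappa<2$.
\end{proof}

\begin{thm}\label{thm:uniq}
Two weak solutions on the same stochastic basis and with the same initial data coincide almost surely. The continuity statement of Theorem \ref{thm:path} also holds.
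\end{thm}

\begin{proof}
Let $(v_1,w_1)$ and $(v_2,w_2)$ be weak solutions. Put $y=v_1-v_2$, $z=w_1-w_2$ and $Y=\norm y^2+\norm z^2$. We have
\[
I(v_1,w_1)-I(v_2,w_2)=I_1(v_1)-I_1(v_2)+c_4w_1y+(c_3+c_4v_2)z.
\]
By Lemma \ref{lem:ito}, \eqref{eq:coerc}, \eqref{eq:noise} and \eqref{eq:U},
\[
dY+m\norm y_V^2dt\le C\Bigl(Y+\int_\Om\bigl(|v_1|^\gamma+|v_2|^\gamma+|w_1|\bigr)y^2+\int_\Om b\,|y||z|\Bigr)dt+dN.
\]
Here $b=1+|v_1|^{3/2}+|v_2|^{3/2}$, and $N$ is a continuous local martingale.

Lemma \ref{lem:form} controls the terms with $|v_k|^\gamma$. For the others, and any $\delta>0$,
\begin{align*}
\int_\Om|w_1|y^2&\le C\norm{w_1}\norm y^{1/2}\norm y_V^{3/2}\le\delta\norm y_V^2+C_\delta\norm{w_1}^4\norm y^2,\\
\int_\Om b\,|y||z|&\le\norm b_3\norm y_6\norm z\le\delta\norm y_V^2+C_\delta\norm b_3^2\norm z^2.
\end{align*}
The function $\norm b_3^2$ is integrable in time, because $\norm v_{9/2}^3\le\norm v_4^2\norm v_6\le\norm v_4^4+C\norm v_V^2$. Choosing $\delta$ small, we obtain
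\[
dY+\tfrac m2\norm y_V^2dt\le\tilde GY\,dt+dN.
\]
The process $\tilde G\ge0$ is progressively measurable, and $\int_0^T\tilde G\,dt$ is bounded by a fixed polynomial in the variables $\cE,\Xi$ of the two solutions. It follows that
\[
Z(t)=e^{-\int_0^t\tilde G}\,Y(t)+\frac m2\int_0^te^{-\int_0^s\tilde G}\norm{y(s)}_V^2\,ds
\]
is a nonnegative local supermartingale. Therefore
\[
P\Bigl(\sup_{t\le T}Z(t)\ge a\Bigr)\le\E\min\{1,Y(0)/a\},\qquad a>0.
\]
If $Y(0)=0$, this gives uniqueness.

For a sequence of initial data converging in probability, $\cE$ and $\Xi$ are bounded in probability, by Lemma \ref{lem:energy} and Theorem \ref{thm:local}. Hence so is $\int_0^T\tilde G\,dt$, and the last inequality gives the convergence of $v$ and $w$. The convergence of $u_i,u_e$ follows because $v\mapsto u_e[v]$ is a bounded linear map on $V$.
\end{proof}

\section{Existence of weak (pathwise) solutions}\label{sec:path}

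We now finish the proof of Theorem \ref{thm:path}. Let $X^n$ be the Galerkin approximations on the given stochastic basis. For any two sequences $n_k,m_k\to\infty$, Subsection \ref{sub:pairs} provides a subsequence of $(X^{n_k},X^{m_k})$ that converges in law to a pair of weak solutions with the same noise and initial data. By Theorem \ref{thm:uniq}, these two solutions are equal.

Lemma \ref{lem:gk} now shows that $X^n$ converges in probability in $\cX$, and hence almost surely along a subsequence. The limit is adapted to the given filtration. By Lemma \ref{lem:limit}, it is a weak solution. Uniqueness and continuous dependence were proved in Theorem \ref{thm:uniq}. \qed

\section{Non-uniqueness at the critical exponent}\label{sec:non}

In the setting of Theorem \ref{thm:non} we have $w=0$ and $u_i=-u_e=v/2$. Writing $f=I_1$, the system becomes
\begin{equation}\label{eq:heat}
\partial_tv-\Delta v+f(v)=0\ \text{ in }\Om_T,\qquad v=0\ \text{ on }\partial\Om,\qquad v(0)=v_0.
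\end{equation}
The function $v_0$ will have a plateau at each of infinitely many scales, and $f$ will be large on a narrow band of values just below each plateau. A plateau that falls into its band loses enough mass to push the next, coarser plateau into its own band. A plateau that stays above its band does not. Each alternative is consistent across all scales, and they give the two solutions.

For $z=(t,x)$ with $t>0$, we write $|z|=|x|+\sqrt t$ and $\lambda z=(\lambda^2t,\lambda x)$. Let $\Gamma$ be the heat kernel of $\R^3$, extended by zero to $t\le0$. The parameters are chosen in this order: a small $\mu$, a level $\ell\in[1,2]$, a small $\rho\le1/10$, and finally a large integer $k_0\ge0$ and a small $\delta\le1$. Until Subsection \ref{sub:end}, constants $C,c>0$ do not depend on any of them.

\subsection{The profile}
For $\ell\in[1,2]$, let
\[
\phi=\ell\,\one_{B_1}+3\,\one_{B_3\setminus B_1}-\frac{\ell+78}{37}\,\one_{B_4\setminus B_3},\qquad\Phi(t)=e^{t\Delta}\phi.
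\]
Then $\int\phi=0$ and $\phi=\ell$ on $B_1$. The Gaussian bounds on $\Gamma$ and $\nabla\Gamma$ give
\begin{equation}\label{eq:Phi}
|\Phi(z)|\le C(1+|z|)^{-4},\qquad|\Phi(z)-\ell|\le C|z|^{14}.
\end{equation}
Fix $t_0\in(0,1)$ and $R\ge4$, independent of $\ell$, such that
\[
\Phi\ge5/2\ \text{ for }|x|=2,\ t\le t_0,\qquad|\Phi|\le1/4\ \text{ for }|z|\ge R.
\]
Put $Q=\{|z|<R\}$ and $Z=\{|x|<2,\ t<t_0\}\subset Q$.

Outside $Z$ we have $\partial_\ell(\ell-\Phi)\ge1-e^{t\Delta}\one_{B_1}\ge c$. For each $z\notin Z$, the values of $\ell$ with $|\Phi(z)-\ell|\le(R^2+3)\mu$ therefore fill a set of length at most $C\mu$. By Fubini's theorem, we can choose $\ell$ so that
\begin{equation}\label{eq:level}
\bigl|\{z\in Q\setminus Z:\ |\Phi(z)-\ell|\le(R^2+3)\mu\}\bigr|\le C\mu.
\end{equation}

\subsection{The initial data and the current}
Define $\tau$ and $\eps$ by
\begin{equation}\label{eq:tau}
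\tau^{5/2}=\mu^{3/4}\rho^2,\qquad\eps=\mu\tau,
\end{equation}
and take $\rho$ so small that $\tau\le\mu$. Choose $g\in C^\infty(\R)$ with
\[
0\le g\le\mu,\qquad g=\mu\ \text{ on }[-\mu,-2\eps],\qquad g=0\ \text{ outside }(-2\mu,-\eps).
\]
For $k\ge k_0$, put $\lambda_k=\rho^{-k}$ and $L_k=\ell\sum_{j=k_0}^k\lambda_j$. Define
\[
v_0(x)=\sum_{k\ge k_0}\lambda_k\phi(\lambda_kx),\qquad f(v)=c_*v^3+\sum_{k\ge k_0}\lambda_k^3\,g\Bigl(\frac{v-L_k}{\lambda_k}\Bigr),
\]
where $c_*>0$ is specified below. The $k$th term in the sum defining $f$ is supported in $[\lambda_k/2,3\lambda_k]$, and these intervals are disjoint. We take $k_0$ so large that $\lambda_k^{-1}Q\subset(0,T)\times B_{d/2}$ for all $k\ge k_0$, where $d=\operatorname{dist}(0,\partial\Om)$.

\subsection{A fixed point problem}
Let $\cK$ be the set of families $F=(F_*,(F_k)_{k\ge k_0})$ of measurable functions with
\[
|F_*(z)|\le\delta|z|^{-3}\ \text{ on }\Om_T,\qquad0\le F_k\le\mu\one_Q.
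\]
For $F\in\cK$, put
\[
S(z)=F_*(z)+\sum_k\lambda_k^3F_k(\lambda_kz),\qquad G_k=\Gamma*F_k,\qquad m_k=\int F_k\,dz,
\]
where $*$ denotes convolution in space and time. Then
\begin{equation}\label{eq:G}
|S(z)|\le C|z|^{-3},\qquad0\le G_k(z)\le\min\{\mu t,\ C\mu(1+|z|)^{-3}\}.
\end{equation}

Let $v$ be the Duhamel solution of $\partial_tv-\Delta v=-S$ in $\Om_T$ with zero boundary values and initial data $v_0$. By the maximum principle, the Dirichlet heat kernel $\Gamma_\Om$ satisfies $0\le\Gamma_\Om(t,x,y)\le\Gamma(t,x-y)$, and $\Gamma(t,x-y)-\Gamma_\Om(t,x,y)\le C$ for $|y|\le d/2$. The $L^1$ norms of $v_0$ and $S-F_*$ are at most $C\sum_k\lambda_k^{-2}\le C$. Moreover $\Gamma*|z|^{-3}\le C|z|^{-1}$, since $\Gamma\le C|z|^{-3}$ and space-time has parabolic dimension five. Hence
\begin{equation}\label{eq:rep}
v(z)=\sum_{j\ge k_0}\lambda_j(\Phi-G_j)(\lambda_jz)+e(z),\qquad|e(z)|\le C+C\delta|z|^{-1}.
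\end{equation}
By \eqref{eq:Phi} and \eqref{eq:G}, it follows that $|v(z)|\le C_0|z|^{-1}$ on $\Om_T$. We set $c_*=\delta/C_0^3$.

Define $\cT:\cK\to\cK$ by
\[
(\cT F)_*=c_*v^3,\qquad(\cT F)_k=\one_Q\,g(Y_k),\qquad Y_k(z)=\frac{v(\lambda_k^{-1}z)-L_k}{\lambda_k}.
\]
If $|z|\ge R$ and $\lambda_k^{-1}z\in\Om_T$, then \eqref{eq:Phi}, \eqref{eq:G} and \eqref{eq:rep} give
\[
\lambda_k^{-1}v(\lambda_k^{-1}z)\le\tfrac14+C\rho+C\lambda_{k_0}^{-1}+C\delta<\tfrac12.
\]
Thus $g(Y_k)$ vanishes outside $Q$ in any case. Consequently $S=f(v)$ at every fixed point of $\cT$.

\begin{lem}\label{lem:exp}
Given $\mu$, we can choose $\rho$, and then $k_0$ and $\delta$, such that for all $F\in\cK$ and $k\ge k_0$,
\begin{equation}\label{eq:exp}
\bigl|Y_k-(\Phi-\ell)+G_k+\rho^2m_{k+1}\Gamma\bigr|\le\eps/10\qquad\text{on }Q\cap\{t\ge\tau/4\}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:rep},
\begin{align*}
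Y_k(z)={}&(\Phi-\ell-G_k)(z)+\sum_{i=1}^{k-k_0}\rho^i(\Phi-\ell-G_{k-i})(\rho^iz)\\
&+\sum_{i\ge1}\rho^{-i}(\Phi-G_{k+i})(\rho^{-i}z)+\lambda_k^{-1}e(\lambda_k^{-1}z).
\end{align*}
Let $z\in Q$ with $t\ge\tau/4$. By \eqref{eq:Phi} and \eqref{eq:G}, the first sum is at most $C\rho^3$ in absolute value. In the second sum, the terms with $\Phi$ contribute at most $C\rho^3\tau^{-2}$, and those with $G_{k+i}$, $i\ge2$, contribute at most $C\rho^4\tau^{-3/2}$.

For the remaining term of that sum, scaling gives
\[
\rho^{-1}G_{k+1}(\rho^{-1}z)=\rho^2\int_Q\Gamma(z-\rho z')F_{k+1}(z')\,dz'.
\]
For small $\rho$ we have $\rho^2R^2\le\tau/8$. The bounds $|\nabla\Gamma|\le Ct^{-2}$ and $|\partial_t\Gamma|\le Ct^{-5/2}$ then show that this term differs from $\rho^2m_{k+1}\Gamma(z)$ by at most $C\rho^3\tau^{-2}$.

By \eqref{eq:tau}, $\rho^3\tau^{-2}/\eps=\mu^{-19/10}\rho^{3/5}$. So these errors add up to at most $\eps/20$ when $\rho$ is small. Finally, the term with $e$ is at most $C\lambda_{k_0}^{-1}+C\delta\tau^{-1/2}$, which is below $\eps/20$ for large $k_0$ and small $\delta$.
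\end{proof}

\subsection{Two invariant sets}
Let $\Theta=\{|x|^2\le t,\ \tau\le t\le\mu^{1/5}\}$. For small $\mu$, this set is contained in $Z\cap\{t\ge\tau/4\}$. Define
\begin{align*}
\cK^+&=\bigl\{F\in\cK:\ F_k=0\text{ on }Z\cap\{t\ge\tau/4\}\text{ and }m_k\le\mu^{15/8},\text{ for all }k\bigr\},\\
\cK^-&=\bigl\{F\in\cK:\ F_k=\mu\text{ on }\Theta,\text{ for all }k\bigr\}.
\end{align*}
Both sets are nonempty and convex.

\begin{lem}\label{lem:inv}
If $\mu$ is small enough, then $\cT\cK^\pm\subset\cK^\pm$. On $\Theta$ we have $Y_k>-\eps$ for $F\in\cK^+$, and $Y_k\le-2\eps$ for $F\in\cK^-$.
\end{lem}

\begin{proof}
\emph{The set $\cK^+$.}
For $t\ge\tau/4$, \eqref{eq:tau} gives
\[
\rho^2m_{k+1}\Gamma\le C\rho^2\mu^{15/8}\tau^{-3/2}=C\mu^{1/8}\eps\le\eps/10.
\]
Write $G_k=G'+G''$, where $G'$ is generated by the part of $F_k$ with $t<\tau/4$. Then $G'\le\mu\tau/4=\eps/4$. The function $\Phi-\ell-G''$ is bounded and solves the heat equation in $Z$. Its initial values $\phi-\ell$ are nonnegative on $B_2$, and on $|x|=2$ it is at least $1/2-\mu t_0\ge0$. It is therefore nonnegative in $Z$. By \eqref{eq:exp},
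\[
Y_k\ge-\eps/4-\eps/5>-\eps\qquad\text{on }Z\cap\{t\ge\tau/4\},
\]
so $(\cT F)_k=0$ on that set.

On $(Q\setminus Z)\cap\{t\ge\tau/4\}$, \eqref{eq:G} and \eqref{eq:exp} give $|Y_k-(\Phi-\ell)|\le(R^2+1)\mu$. There $g(Y_k)\ne0$ implies $|\Phi-\ell|\le(R^2+3)\mu$. By \eqref{eq:level},
\[
\int(\cT F)_k\,dz\le\mu(C\mu+C\tau)\le C\mu^2\le\mu^{15/8}.
\]

\emph{The set $\cK^-$.}
Now $c\mu^{3/2}\le\mu|\Theta|\le m_{k+1}\le C\mu$. Let $z\in\Theta$ and $\xi=t/\tau\ge1$. Since $\Gamma(z)\ge ct^{-3/2}$, \eqref{eq:tau} gives
\[
\rho^2m_{k+1}\Gamma(z)\ge c\,\mu^{-1/4}\eps\,\xi^{-3/2}.
\]
If $\xi\ge4$, we integrate over the part of $\Theta$ with times in $[t/4,t/2]$ and obtain $G_k(z)\ge c\mu t=c\eps\xi$. After decreasing $c$, we therefore have for all $\xi\ge1$
\[
G_k+\rho^2m_{k+1}\Gamma\ge c\,\eps\bigl(\xi+\mu^{-1/4}\xi^{-3/2}\bigr).
\]
On the other hand, \eqref{eq:Phi} gives
\[
|\Phi-\ell|\le Ct^7\le C\mu^{6/5}t=C\mu^{1/5}\eps\xi.
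\]
Since $\xi+\mu^{-1/4}\xi^{-3/2}\ge\mu^{-1/10}$, it follows from \eqref{eq:exp} that for small $\mu$,
\[
Y_k(z)\le-\tfrac c2\mu^{-1/10}\eps+\eps/10\le-2\eps.
\]
In the other direction, using $t\le\mu^{1/5}$ and $\rho^2\mu\tau^{-3/2}=\mu^{1/4}\tau\le\mu^{5/4}$,
\[
-Y_k(z)\le Ct^7+\mu t+C\rho^2\mu\tau^{-3/2}+\eps\le C\mu^{6/5}\le\mu.
\]
Thus $Y_k\in[-\mu,-2\eps]$ on $\Theta$, and so $(\cT F)_k=\mu$ there.
\end{proof}

\subsection{Proof of Theorem \ref{thm:non}}\label{sub:end}
Fix the parameters as above. By scaling and the disjointness of the supports, $f$ is smooth and satisfies $c_*v^4\le vf(v)\le Cv^4$ and $|f'(v)|\le Cv^2$. Also $|v_0(x)|\le C/|x|$, so $v_0\in L^2(\Om)$.

Give $\cK$ the product of the weak-$*$ topologies of $L^\infty$ for $|z|^3F_*$ and for the $F_k$. Then $\cK^\pm$ are compact, convex and metrizable. Suppose that a sequence converges in $\cK$. By \eqref{eq:G} and Duhamel's formula, the corresponding functions $v$ converge pointwise on $\Om_T$. By dominated convergence, $\cT$ is therefore continuous.

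The Schauder--Tychonoff theorem and Lemma \ref{lem:inv} give a fixed point in each of $\cK^+$ and $\cK^-$. The corresponding functions $v^\pm$ solve \eqref{eq:heat} in Duhamel form and satisfy $|v^\pm(z)|\le C_0|z|^{-1}$. In particular $v^\pm\in L^4(\Om_T)$, and
\[
\norm{f(v^\pm(t))}_{6/5}\le Ct^{-1/4}.
\]
Thus $f(v^\pm)\in L^2(0,T;H^{-1}(\Om))$. Linear parabolic theory now shows that $v^\pm\in C([0,T];L^2(\Om))\cap L^2(0,T;H_0^1(\Om))$ and that \eqref{eq:heat} holds weakly. Hence $(v^\pm/2,-v^\pm/2,v^\pm,0)$ are weak solutions in the sense of Definition \ref{def:sol}, with the same initial data.

By Lemma \ref{lem:inv}, $v^+-v^->\eps\lambda_k$ on $\lambda_k^{-1}\Theta$ for every $k\ge k_0$. The two solutions therefore differ at arbitrarily small times. \qed

\begin{thebibliography}{99}

\bibitem{BK} M. Bendahmane and K. H. Karlsen, Stochastically forced cardiac bidomain model, \emph{Stochastic Process. Appl.} 129 (2019), 5312--5363. Theorem numbers refer to arXiv:1803.08537.

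\bibitem{BCP} Y. Bourgault, Y. Coudi\`ere and C. Pierre, Existence and uniqueness of the solution for the bidomain model used in cardiac electrophysiology, \emph{Nonlinear Anal. Real World Appl.} 10 (2009), 458--482.

\bibitem{Br} H. Brezis, Semilinear equations in $\R^N$ without condition at infinity, \emph{Appl. Math. Optim.} 12 (1984), 271--282.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{CKV} M. Chipot, D. Kinderlehrer and G. Vergara-Caffarelli, Smoothness of linear laminates, \emph{Arch. Rational Mech. Anal.} 96 (1986), 81--96.

\bibitem{CS} P. Colli Franzone and G. Savar\'e, Degenerate evolution systems modeling the cardiac electric field at micro- and macroscopic level, in \emph{Evolution Equations, Semigroups and Functional Analysis}, Birkh\"auser, 2002, 49--78.

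\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DGT} A. Debussche, N. Glatt-Holtz and R. Temam, Local martingale and pathwise solutions for an abstract fluids model, \emph{Phys. D} 240 (2011), 1123--1144.

\bibitem{Fe} C. Fefferman, The uncertainty principle, \emph{Bull. Amer. Math. Soc.} 9 (1983), 129--206.

\bibitem{GK} Y. Giga and N. Kajiwara, On a resolvent estimate for bidomain operators and its applications, arXiv:1610.02120.

\bibitem{GHLL} I. Glogi\'c, M. Hofmanov\'a, T. Lange and E. Luongo, Non-uniqueness of mild solutions to supercritical heat equations, arXiv:2501.17032.

\bibitem{GS} J. H. Goldwyn and E. Shea-Brown, The what and where of adding channel noise to the Hodgkin--Huxley equations, \emph{PLoS Comput. Biol.} 7 (2011), e1002247.

\bibitem{GyK} I. Gy\"ongy and N. Krylov, Existence of strong solutions for It\^o's stochastic equations via approximations, \emph{Probab. Theory Related Fields} 105 (1996), 143--158.

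\bibitem{GSi} I. Gy\"ongy and D. \v Si\v ska, It\^o formula for processes taking values in intersection of finitely many Banach spaces, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 5 (2017), 428--455.

\bibitem{HW} A. Haraux and F. B. Weissler, Non-uniqueness for a semilinear initial value problem, \emph{Indiana Univ. Math. J.} 31 (1982), 167--189.

\bibitem{HHS} M. Hieber, A. Hussein and M. Saal, Global strong well-posedness of the stochastic bidomain equations with FitzHugh--Nagumo transport, arXiv:2002.03960.

\bibitem{HMS} M. Hieber, O. Misiats and O. Stanzhytskyi, On the bidomain equations driven by stochastic forces, \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 6159--6177.

\bibitem{HP} M. Hieber and J. Pr\"uss, On the bidomain problem with FitzHugh--Nagumo transport, \emph{Arch. Math.} 111 (2018), 313--327.

\bibitem{KMS} O. Kapustyan, O. Misiats and O. Stanzhytskyi, Strong solutions and asymptotic behavior of bidomain equations with random noise, arXiv:2111.06485.

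\bibitem{KW} K. Kunisch and M. Wagner, Optimal control of the bidomain system (IV): corrected proofs of the stability and regularity theorems, arXiv:1409.6904.

\bibitem{LR} W. Liu and M. R\"ockner, SPDE in Hilbert space with locally monotone coefficients, \emph{J. Funct. Anal.} 259 (2010), 2902--2922.

\bibitem{MW} A. Moinat and H. Weber, Local bounds for stochastic reaction diffusion equations, arXiv:1808.10401.

\bibitem{Tung} L. Tung, \emph{A bi-domain model for describing ischemic myocardial D-C potentials}, Ph.D. thesis, MIT, 1978.

\end{thebibliography}

\end{document}
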